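\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{defn}{Definition}
\theoremstyle{definition}
\newtheorem*{rmq}{Remark}

\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\boN}{\mathcal{N}}
\newcommand{\boL}{\mathcal{L}}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{A short proof of the Berry--Esseen theorem\\
and of the local limit theorem in Young towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
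We give a short proof of Gou\"ezel's local limit theorem and Berry--Esseen
theorem for H\"older functions on Young towers. It rests on one resolvent
estimate and on Cauchy's formula, and uses no Wiener lemma, renewal theorem
or perturbation theory of eigenvalues. The tower need not be mixing, and the
return time only has to be square integrable.
\end{abstract}

\section{Results}

\subsection{Introduction}

Consider a map $T$ preserving a probability measure $m$, a real function $f$,
and the sums $S_nf=\sum_{k<n}f\circ T^k$. Once these sums are known to obey a
central limit theorem, one may ask how fast the convergence is, and whether it
can be seen on intervals of bounded length. Both are questions about the
characteristic function of $S_nf$. For uniformly expanding maps, they are
answered by perturbing a transfer operator with a spectral gap
\cite{RE,GH,AD}.

Many non uniformly expanding maps are modelled by Young towers with polynomial
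tails \cite{Young}, for which the usual spectral gap is missing. In this
setting both questions were settled by Gou\"ezel \cite{G05}. Building on
\cite{G04}, he twists Sarig's first return operators \cite{Sarig} and follows
their leading eigenvalue in Banach algebras of series with polynomially
decaying coefficients. The proof uses noncommutative Wiener lemmas, an operator
renewal theorem, and a preliminary reduction to mixing towers.

Other methods are available for one question or the other. Dolgopyat and
N\'andori \cite{DN} deduce local limit theorems for suspensions from a joint
local limit theorem for the induced function and the return time, together with
moderate deviation bounds; see \cite{MPT} for stable laws, and for maps as well
as flows. Berry--Esseen bounds are known for processes with exact regeneration
\cite{Bolthausen,GP}, and for functions of independent variables under
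summability conditions on $L^3$ dependence coefficients \cite{Jirak}.

The purpose of this article is to obtain both theorems of \cite{G05} by an
elementary argument. The starting point is that they require much less than the
sharp estimates of that paper: it is enough to approximate $\int e^{itS_nf}$ by
$e^{-n\sigma^2t^2/2}$ with an error
\[
  \frac{\epsilon(t)}{1+nt^2}+\frac{\log n}{n},
\]
where $\epsilon(t)$ tends to $0$ with $t$ at a suitable rate. This is the
precision that Cauchy's formula gives when it is applied to the
\emph{derivative} of the generating function of these integrals, on the circle
of radius $1-1/n$. The derivative of a resolvent is a product of two
resolvents, so a single pointwise estimate on the resolvent suffices. We obtain
that estimate by testing against an explicit function.

We keep from \cite{G05} the twisted first return operators, the cutting of
orbits at their first and last visits to the basis, and the classical Fourier
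arguments at the end. Section~\ref{sec:prelim} is a direct version of standard
arguments \cite{DF,Gordin,AD,G05}. Bounding Taylor coefficients on a circle of
radius $1-1/n$ is an old device (see \cite{FO}), and Fourier and Cauchy
integrals of untwisted renewal operators are estimated directly in
\cite{MT,Terhesiu}. What we add is the argument of Section~\ref{sec:key}.
Beyond basic analysis, we quote only Esseen's smoothing inequality and
Selberg's approximations of the indicator function of an interval.

\subsection{Results in Young towers}

We use the towers of \cite{Young,G05}. The probability space $(X,m)$ is
partitioned into sets $B_{j,k}$ of positive measure, where $j$ runs over a
finite or countable set and $0\leq k<\phi_j$. Put $B_j=B_{j,0}$, and call
$B=\bigcup_jB_j$ the basis. The map $T:X\to X$ preserves $m$. It is a measure
preserving isomorphism from $B_{j,k}$ to $B_{j,k+1}$ when $k<\phi_j-1$, and a
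nonsingular isomorphism from $B_{j,\phi_j-1}$ to $B$. The return time $\phi$
equals $\phi_j$ on $B_j$, and $F=T^\phi:B\to B$ is the induced map.

For $x,y\in B$, let $s(x,y)$ be the first $n\geq0$ such that $F^nx$ and $F^ny$
lie in different sets $B_j$. It is assumed that $s(x,y)<\infty$ for $x\neq y$,
and that the logarithm of the jacobian of $F$ varies by at most
$C\tau_0^{s(x,y)}$ between two points $x,y$ of the same $B_j$, for some
$\tau_0<1$. Set $s(T^kx,T^ky)=s(x,y)$ for $x,y\in B_j$ and $k<\phi_j$, and
$s=0$ for points in different sets $B_{j,k}$. For $0<\tau<1$, the space
$C_\tau(X)$ consists of the real functions with
$|f(x)-f(y)|\leq C\tau^{s(x,y)}$ for some $C$. Such functions are bounded.

Throughout the article we assume that
\begin{equation}\label{H}
  \int_B\phi^2\dd m<\infty,\qquad f\in C_\tau(X),\qquad \int_Xf\dd m=0.
\end{equation}
The first condition is weaker than the hypothesis of \cite{G05}, namely
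$m\{\phi>n\}=O(n^{-\beta})$ for some $\beta>2$. The central limit theorem is
known (see \cite{Young,G04}), and will be recovered on the way.

\begin{thm}\label{CLT}
The sequence $S_nf/\sqrt n$ converges in distribution to $\boN(0,\sigma^2)$
for some $\sigma\geq0$. One has $\sigma=0$ exactly when $f$ is a measurable
coboundary.
\end{thm}

\begin{defn}
We call $f$ \emph{periodic} if $f=c_0+g-g\circ T+c_1q$ almost everywhere, for
some $c_0\in\R$, $c_1>0$ and measurable functions $g:X\to\R$, $q:X\to\Z$. If
there is no such decomposition, $f$ is \emph{aperiodic}.
\end{defn}

The next two statements are Theorems 1.2 and 1.3 of \cite{G05}, under the
assumption \eqref{H}.

\begin{thm}[local limit theorem]\label{LLT}
Let $f$ be aperiodic, so that $\sigma>0$. Let $J$ be a bounded interval, let
$k_n/\sqrt n\to\kappa\in\R$, let $u\in C_\tau(X)$ and let $v:X\to\R$ be
measurable. Then
\[
  \sqrt n\;m\bigl\{S_nf-u-v\circ T^n\in J+k_n\bigr\}\to
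  |J|\,\frac{e^{-\kappa^2/(2\sigma^2)}}{\sigma\sqrt{2\pi}}.
\]
\end{thm}

Define the induced function on $B$ by $f_B=\sum_{k<\phi}f\circ T^k$.

\begin{thm}[speed in the central limit theorem]\label{BE}
Let $\sigma>0$ and $0<\delta\leq1$. Suppose that
$\int_Bf_B^21_{|f_B|>L}\dd m=O(L^{-\delta})$ as $L\to\infty$ and, when
$\delta=1$, that $\int_Bf_B^31_{|f_B|\leq L}\dd m=O(1)$. Then there is $C$ such
that, for all $n\geq1$,
\[
  \sup_{x\in\R}\bigl|m\{S_nf\leq x\sqrt n\}-P(\boN(0,\sigma^2)\leq x)\bigr|
  \leq Cn^{-\delta/2}.
\]
\end{thm}

For the passage from towers to concrete systems, such as Pomeau--Manneville or
Viana maps, we refer to \cite[Section 1.3]{G05}.

Section~\ref{sec:prelim} contains the facts we need on the induced map.
Section~\ref{sec:key} proves the estimate on characteristic functions,
Theorem~\ref{key}. Theorems~\ref{LLT} and~\ref{BE} are deduced from it in the
last two sections.

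\section{Preliminaries on the induced map}\label{sec:prelim}

We increase $\tau$ so that $\tau\geq\tau_0$, and discard a null set so that the
properties of the tower hold everywhere. Integrals over $B$ are taken with
respect to $m$, which is \emph{not} renormalized. Thus $\int_B\phi=1$ and
$\int_Bf_B=0$.

The parameters $z$ and $t$ satisfy $|z|\leq1$ and $|t|\leq K$, for some $K>0$.
Constants, including those in $O(\cdot)$, may depend on the tower and on $f$,
$u$, $v$, $K$, but not on $z$, $t$, $n$.

\subsection{First return transfer operators}

For a complex function $w$ on $B$, let $Dw$ be its Lipschitz constant for the
distance $\tau^s$. Let $\boL$ be the Banach algebra defined by the norm
$\norm w=\norm w_\infty+Dw$, and write $\av w=m(B)^{-1}\int_Bw$. The norm of
the restriction of $w$ to $B_j$ is denoted by $\norm w_j$, and
\[
  [w]=\sum_jm(B_j)\norm w_j.
\]
By \eqref{H}, a bound $\norm w_j\leq A\phi_j^2$ for all $j$ implies
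$[w]\leq CA$. We will use this constantly, along with the elementary
inequalities, for real $\psi$ and $k\geq0$,
\begin{equation}\label{elem}
\begin{aligned}
  \|e^{it\psi}-1\|_j&\leq|t|\norm\psi_j, &
  \|e^{it\psi}-1-it\psi\|_j&\leq t^2\norm\psi_j^2,\\
  |z^k-1|&\leq k|z-1|, &
  |z^k-1-k(z-1)|&\leq k^2|z-1|^2.
\end{aligned}
\end{equation}

The map $F$ preserves $m|_B$. Its transfer operator $R$, characterized by
$\int_B(Rw)\,g=\int_Bw\cdot g\circ F$, is
\[
  Rw=\sum_jp_j\cdot w\circ y_j,
\]
where $y_j:B\to B_j$ is an inverse branch of $F$ and $p_j>0$ is its jacobian.
The map $y_j$ multiplies distances by $\tau$, and $\sum_jp_j=1$. Since
$D\log p_j\leq C$ and $\int_Bp_j=m(B_j)$, we have $\norm{p_j}\leq Cm(B_j)$.
Therefore
\begin{equation}\label{Rbound}
  \norm{Rw}\leq C[w].
\end{equation}
Now put
\[
  h=h_{z,t}=z^\phi e^{itf_B},\qquad R_{z,t}w=R(hw).
\]
As $\norm{f_B}_j\leq C\phi_j$, the inequalities \eqref{elem} give
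\begin{equation}\label{hbound}
  \norm{h-1}_j\leq C(|1-z|+|t|)\phi_j,\qquad
  \norm{h-1-itf_B}_j\leq C(|1-z|+t^2)\phi_j^2.
\end{equation}

The following lemma is classical \cite{DF,AD}. We include its short proof.

\begin{lem}\label{basic}
For $w\in\boL$:
\begin{enumerate}
\item[(i)] $\norm{R_{z,t}w}_\infty\leq|z|\norm w_\infty$ and
$D(R_{z,t}w)\leq\tau Dw+C\norm w_\infty$. In particular, $I-R_{z,t}$ is
invertible on $\boL$ when $|z|<1$.
\item[(ii)] $\|R^kw-\av w\|\leq C\gamma^k\norm w$ for some $\gamma<1$. In
particular, $\norm w\leq C\norm{w-Rw}$ when $\av w=0$.
\end{enumerate}
\end{lem}

\begin{proof}
In $R_{z,t}w=\sum_j(p_j\cdot h\circ y_j)\,w\circ y_j$, the moduli of the
weights add up to at most $|z|$, and their Lipschitz constants to at most
$C[h]\leq C$. This gives the two inequalities in (i). If $|z|<1$, they show
that $R_{z,t}$ is a strict contraction for the norm $\norm w_\infty+cDw$, with
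$c>0$ small.

For (ii), take $w$ real, and write
$R^kw=\sum_{\mathbf j}p_{\mathbf j}\cdot w\circ y_{\mathbf j}$, the sum being
over words of length $k$. Summing a geometric series gives
$D\log p_{\mathbf j}\leq C$. Hence
$p_{\mathbf j}(x')\geq cp_{\mathbf j}(x)$ for all $x,x'$, where $c\in(0,1)$
does not depend on $k$ or $\mathbf j$. With $\osc w=\sup w-\inf w$, we get
\[
  \osc R^kw\leq(1-c)\osc w+\tau^kDw,\qquad D(R^kw)\leq\tau^kDw+C_0\osc w.
\]
The first inequality comes from comparing $R^kw(x)$ with $R^kw(x')$, and the
second from iterating (i) for $w-\av w$. For large $k$, the operator $R^k$ thus
multiplies the seminorm $\osc w+\frac c{2C_0}Dw$ by at most $1-c/2$. This
seminorm is equivalent to $\norm{w-\av w}$, and $R$ preserves the mean, which
proves the first claim. The second follows from $w=\sum_{k\geq0}R^k(w-Rw)$.
\end{proof}

\subsection{The variance}

The function $Rf_B$ belongs to $\boL$ and has mean zero. Following Gordin
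\cite{Gordin}, set $a=\sum_{k\geq1}R^kf_B\in\boL$. Then $\av a=0$ and
$R(f_B+a)=a$. From now on, $\sigma\geq0$ is \emph{defined} by
\begin{equation}\label{sigma}
  \sigma^2=\int_B(f_B+a-a\circ F)^2=\int_B(f_B+a)^2-\int_Ba^2
  =\int_B(f_B^2+2af_B).
\end{equation}
If $\sigma=0$, the function given by $A(T^kx)=a(x)+S_kf(x)$, for $x\in B$ and
$k<\phi(x)$, satisfies $f=A\circ T-A$ almost everywhere. Then $f$ is a
coboundary, hence periodic, and $S_nf/\sqrt n\to0$ in probability. If
$\sigma>0$, we will see after Theorem~\ref{key} that $\sigma^2$ is again the
limiting variance.

\subsection{Periodicity problems}

Let $N=\gcd(\phi_j)$, and let $d(z)$ be the distance from $z$ to the set of
$N$-th roots of unity.

\begin{lem}\label{far}
Let $\eta>0$. If $K$ is small enough, the norm of $(I-R_{z,t})^{-1}$ is bounded
on the set $\{|z|<1,\ |t|\leq K,\ d(z)+|t|\geq\eta\}$. If $f$ is aperiodic,
this holds for every $K$.
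\end{lem}

\begin{proof}
Suppose that one of these claims fails. Then there are
$(z_\ell,t_\ell)\to(z,t)$ with $d(z)+|t|\geq\eta$, where $t=0$ or $f$ is
aperiodic, and functions $w_\ell$ of norm $1$ such that
$g_\ell=w_\ell-R_{z_\ell,t_\ell}w_\ell$ tends to $0$ in $\boL$.

By Lemma~\ref{basic}(i), $(1-\tau)Dw_\ell\leq Dg_\ell+C\norm{w_\ell}_\infty$,
so $\liminf\norm{w_\ell}_\infty>0$. Iterating
$|w_\ell|\leq R|w_\ell|+\norm{g_\ell}$ gives
$\norm{w_\ell}_\infty\leq\av{|w_\ell|}+C\gamma^k+k\norm{g_\ell}$ for every $k$,
so $\liminf\av{|w_\ell|}>0$ as well. The space $B$ is separable, having
countably many cylinders. By the Arzel\`a--Ascoli diagonal argument, a
subsequence of $w_\ell$ converges pointwise to some $w\in\boL$. By dominated
convergence, $w\neq0$ and $w=R_{z,t}w$.

We have $|w|\leq R^k|w|\to\av{|w|}$. Since $w$ is continuous and cylinders have
positive measure, $|w|$ is constant, say $|w|=1$. The identity
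$w(x)=\sum_jp_j(x)(hw)(y_jx)$ then writes a point of the unit circle as an
average of points of the unit disk. All these points must coincide, that is,
\[
  w\circ F=z^\phi e^{itf_B}w,
\]
and in particular $|z|=1$.

If $t=0$, then $w=z^{\phi_j}w\circ y_j$ for each $j$, so $Dw\leq\tau Dw$. Hence
$w$ is constant, $z^{\phi_j}=1$ for each $j$, and $z^N=1$. This contradicts
$d(z)\geq\eta$. If $t\neq0$, the function $W(T^kx)=z^ke^{itS_kf(x)}w(x)$,
defined for $x\in B$ and $k<\phi(x)$, has modulus $1$ and satisfies
$W\circ T=ze^{itf}W$. Taking arguments shows that $f$ is periodic, which is
again a contradiction.
\end{proof}

\section{The key estimate}\label{sec:key}

In this section $\sigma>0$, $u\in C_\tau(X)$, and $v:X\to\R$ is measurable. Put
\[
  \lambda=e^{-\sigma^2t^2/2},\qquad
  \Phi_n(t)=\int_Xe^{it(S_nf-u-v\circ T^n)}\dd m.
\]
With $r(x)=e^{ix}-1-ix+x^2/2$, define $\epsilon(0)=0$ and
\[
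  \epsilon(t)=|t|+\frac1{t^2}\Bigl|\int_Br(tf_B)\Bigr|+\int_X|e^{itv}-1|\dd m,
  \qquad
  e_n(t)=\frac{\epsilon(t)}{1+nt^2}+\frac{\log n}n.
\]
Since $|r(x)|\leq\min(x^2,|x|^3)$ and $f_B\in L^2$, the function $\epsilon$ is
bounded on bounded sets, and $\epsilon(t)\to0$ as $t\to0$.

\begin{thm}\label{key}
There is $K>0$, which can be chosen arbitrarily if $f$ is aperiodic, such that
\[
  |\Phi_n(t)-\lambda^n|\leq Ce_n(t)\qquad(n\geq2,\ |t|\leq K).
\]
\end{thm}

Taking $u=v=0$ and replacing $t$ by $t/\sqrt n$, we see that $S_nf/\sqrt n$
converges to $\boN(0,\sigma^2)$. In particular $f$ is not a coboundary. With
the case $\sigma=0$ treated above, this gives Theorem~\ref{CLT}.

\subsection{The resolvent}

For $|z|<1$, let $\omega$ be an $N$-th root of unity closest to $z$, and put
\[
  d=d(z)=|z-\omega|,\qquad\Delta=1-\lambda z/\omega,\qquad\rho=d+\epsilon(t).
\]
We have $|\Delta|\geq1-\lambda$ and $\bigl||\Delta|-d\bigr|\leq1-\lambda$. Hence
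\begin{equation}\label{Delta}
  C^{-1}(d+t^2)\leq|\Delta|\leq C(d+t^2),\qquad|\Delta|\leq C\rho.
\end{equation}

\begin{prop}\label{resolvent}
There is $K>0$, which can be chosen arbitrarily if $f$ is aperiodic, such that,
for $|z|<1$, $|t|\leq K$ and $g\in\boL$,
\[
  \Bigl\|\Delta\,(I-R_{z,t})^{-1}g-\int_Bg\Bigr\|\leq C\rho\norm g.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{far}, it suffices to find $\eta>0$ such that the estimate holds
for $d+|t|<\eta$, since $\rho\geq\eta$ elsewhere. We may therefore take
$|t|\leq1$. As $N$ divides $\phi$, replacing $z$ by $z/\omega$ does not change
$R_{z,t}$, so we may also assume that $\omega=1$.

We first test $I-R_{z,t}$ against $\xi=1+ita$. Since $a=R(f_B+a)$,
\[
  \xi-R_{z,t}\xi=R\chi,\qquad\text{where}\quad\chi=(1+itf_B-h)+ita(1-h).
\]
By \eqref{hbound}, $[\chi]\leq C|\Delta|$. By \eqref{elem} and \eqref{hbound},
we have pointwise
\begin{align*}
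  h&=e^{itf_B}+\phi\,(z-1)+O\bigl(d(d+|t|)\phi^2\bigr),\\
  ita(1-h)&=t^2af_B+O\bigl(|t|(d+t^2)\phi^2\bigr).
\end{align*}
Consequently
\[
  \chi=\phi\,(1-z)+\frac{t^2}2(f_B^2+2af_B)-r(tf_B)+O(\rho|\Delta|\phi^2).
\]
Integrating, and using $\int_B\phi=1$ and \eqref{sigma}, we obtain
\begin{equation}\label{intchi}
  \int_B\chi=1-z+\frac{\sigma^2t^2}2+O(\rho|\Delta|)=\Delta+O(\rho|\Delta|).
\end{equation}

Now let $w=(I-R_{z,t})^{-1}g$, and write $w=c\,\xi+w_0$ with $c=\av w$, so that
$\av{w_0}=0$. The equation for $w$ becomes
\[
  w_0-Rw_0=g-cR\chi+R\bigl((h-1)w_0\bigr),
\]
where $[h-1]\leq C\rho$ by \eqref{hbound}. We use this equation twice. Taking
norms, with Lemma~\ref{basic}(ii) and \eqref{Rbound}, gives the first
inequality below. Integrating over $B$, with \eqref{intchi}, gives the second:
\[
  \norm{w_0}\leq C\bigl(\norm g+|c\Delta|+\rho\norm{w_0}\bigr),\qquad
  \Bigl|c\Delta-\int_Bg\Bigr|\leq C\rho\bigl(|c\Delta|+\norm{w_0}\bigr).
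\]
If $d+|t|$ is small enough, then $\rho$ is small, and together these
inequalities imply $|c\Delta|+\norm{w_0}\leq C\norm g$. Each of the three terms
on the right of
\[
  \Delta w-\int_Bg=\Bigl(c\Delta-\int_Bg\Bigr)+it\,c\Delta\,a+\Delta w_0
\]
then has norm at most $C\rho\norm g$.
\end{proof}

\subsection{Orbits starting from the basis}

Fix $K$ as in Proposition~\ref{resolvent}, and write $Z_n=S_nf-v\circ T^n$.

\begin{prop}\label{basis}
For $g\in\boL$, $n\geq2$ and $|t|\leq K$,
\[
  \Bigl|\int_Bg\,e^{itZ_n}-\lambda^n\int_Bg\Bigr|\leq Ce_n(t)\norm g.
\]
\end{prop}

\begin{proof}
Assume $\norm g\leq1$ and fix $t$. For $|z|<1$, define on $B$
\[
  H=\sum_{n\geq0}z^ne^{itZ_n},\qquad V=\sum_{0\leq k<\phi}z^ke^{itZ_k},\qquad
  w=(I-R_{z,t})^{-1}g.
\]
Since $Z_{\phi+n}=f_B+Z_n\circ F$, we have $H=V+h\cdot H\circ F$. The
generating function of the integrals to be estimated is therefore
\[
  G(z)=\int_BgH=\int_B\bigl(w-R(hw)\bigr)H=\int_Bw\,(H-h\cdot H\circ F)
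  =\int_BwV.
\]

Both $R_{z,t}$ and $V$ are power series in $z$ with absolutely summable
coefficients, respectively in the operators on $\boL$ and in $L^1(B)$. Denoting
derivatives in $z$ by a prime, we get
\[
  G'=\int_BwV'+\int_Bw'V,\qquad w'=(I-R_{z,t})^{-1}R(h'w),
\]
where $h'=\phi z^{\phi-1}e^{itf_B}$. Here $[h']\leq C$, $|V|\leq\phi$ and
$|V'|\leq\phi^2$. Apply Proposition~\ref{resolvent} to $g$, and then to
$R(h'\Delta w)$, whose norm is bounded by \eqref{Rbound}. This gives, in
$\boL$,
\[
  \Delta w=\int_Bg+O(\rho),\qquad
  \Delta^2w'=\int_Bh'\Delta w+O(\rho)=\int_Bg\int_Bh'+O(\rho).
\]
As $\Delta^2\int_BwV'=O(|\Delta|)=O(\rho)$, it follows that
\begin{equation}\label{Gprime}
  \Delta^2G'(z)=\int_Bg\int_Bh'\int_BV+O(\rho).
\end{equation}

We have $|z^ke^{itZ_k}-\omega^k|\leq Ck(d+|t|)+|e^{itv}-1|\circ T^k$, and
$\int_B\sum_{k<\phi}\psi\circ T^k=\int_X\psi$ for any bounded measurable
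$\psi$. Hence
\[
  \int_BV=\int_B\sum_{k<\phi}\omega^k+O(\rho).
\]
If $\omega=1$, then $\int_BV$, $\int_Bh'$ and $\lambda$ are all $1+O(\rho)$,
and $\Delta=1-\lambda z$. In this case, \eqref{Gprime} and \eqref{Delta} yield
\begin{equation}\label{pole}
  \Bigl|G'(z)-\frac\lambda{(1-\lambda z)^2}\int_Bg\Bigr|
  \leq C\frac\rho{|\Delta|^2}
  \leq\frac Cd+\frac{C\epsilon(t)}{(d+t^2)^2}.
\end{equation}
If $\omega\neq1$, then $\sum_{k<\phi}\omega^k=0$, so
$G'(z)=O(\rho/|\Delta|^2)$. Moreover $|1-\lambda z|\geq|1-z|/2$ and
$\rho/|\Delta|^2$ are both bounded from below. Thus \eqref{pole} holds in this
case too.

The function inside the absolute value in \eqref{pole} is holomorphic in the
unit disk, and its coefficient of $z^{n-1}$ is
$n\bigl(\int_Bge^{itZ_n}-\lambda^n\int_Bg\bigr)$. We apply Cauchy's formula on
the circle $|z|=1-1/n$. There $|z|^{-(n-1)}\leq e$ and
$d\geq C^{-1}(1/n+\theta)$, where $\theta$ is the angle between $z$ and
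$\omega$. This bounds the coefficient by
\[
  C\int_0^\pi\Bigl(\frac1{1/n+\theta}
  +\frac{\epsilon(t)}{(1/n+t^2+\theta)^2}\Bigr)\dd\theta
  \leq C\Bigl(\log n+\frac{\epsilon(t)}{1/n+t^2}\Bigr)=Cne_n(t).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{key}}

We may assume that $n\geq4$. For $b\geq1$, let
$\Lambda_b=\bigcup_{\phi_j\geq b}B_{j,\phi_j-b}$ be the set of points which
next visit $B$ at time $b$. These sets partition $X$. Their measures
$q_b=m\{\phi\geq b\}$ satisfy $\sum bq_b\leq\int_B\phi^2<\infty$, so that
$\sum_{b>n/2}q_b\leq C/n$.

On $\{\phi\geq b\}$, put $\psi_b=(S_bf-u)\circ T^{\phi-b}$, so that
$\norm{\psi_b}_j\leq Cb$. Let $g_b=R(1_{\phi\geq b}\,e^{it\psi_b})$. By
\eqref{elem} and \eqref{Rbound},
\[
  \norm{g_b}\leq Cbq_b,\qquad\int_Bg_b=q_b+O(|t|bq_b).
\]
For $b\leq n/2$, the measure preserving change of variables
$T^{\phi-b}:\{\phi\geq b\}\to\Lambda_b$ gives
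\[
  \int_{\Lambda_b}e^{it(S_nf-u-v\circ T^n)}
  =\int_{\{\phi\geq b\}}e^{it\psi_b}\,e^{itZ_{n-b}\circ F}
  =\int_Bg_b\,e^{itZ_{n-b}}.
\]
We have $e_{n-b}(t)\leq2e_n(t)$,
$|\lambda^{n-b}-\lambda^n|\leq Cbt^2\lambda^{n/2}$ and
$|t|\lambda^{n/2}\leq Ce_n(t)$. By Proposition~\ref{basis}, the last integral
is therefore $q_b\lambda^n+O(bq_be_n(t))$. Summing over $b\leq n/2$ gives
$\lambda^n+O(e_n(t))$, and the remaining sets $\Lambda_b$ contribute $O(1/n)$.
\qed

\section{Proof of the local limit theorem}

We follow Breiman's method \cite{Breiman}. Let $f$ be aperiodic, and put
$Y_n=S_nf-u-v\circ T^n-k_n$. Let $\psi$ be a continuous integrable function
whose Fourier transform $\widehat\psi(t)=\int\psi(x)e^{-itx}\dd x$ vanishes
outside some interval $[-K,K]$. Then
\[
  \sqrt n\int_X\psi(Y_n)\dd m=\frac1{2\pi}\int_{-K\sqrt n}^{K\sqrt n}
  \widehat\psi(t/\sqrt n)\,e^{-itk_n/\sqrt n}\,\Phi_n(t/\sqrt n)\dd t.
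\]
By Theorem~\ref{key}, replacing $\Phi_n(t/\sqrt n)$ with $e^{-\sigma^2t^2/2}$
makes an error of at most
\[
  C\int_{-K\sqrt n}^{K\sqrt n}\frac{\epsilon(t/\sqrt n)}{1+t^2}\dd t
  +C\frac{\log n}{\sqrt n},
\]
which tends to $0$ by dominated convergence. A second application of dominated
convergence gives
\begin{equation}\label{smooth}
  \sqrt n\int_X\psi(Y_n)\dd m\to
  \frac{\widehat\psi(0)}{2\pi}\int_\R e^{-it\kappa-\sigma^2t^2/2}\dd t
  =\frac{e^{-\kappa^2/(2\sigma^2)}}{\sigma\sqrt{2\pi}}\int_\R\psi.
\end{equation}

For a bounded interval $J$, there are continuous integrable functions
$\psi_-\leq1_J\leq\psi_+$, with compactly supported Fourier transforms, for
which $\int(\psi_+-\psi_-)$ is arbitrarily small (Selberg's functions, see
\cite{Vaaler}). Applying \eqref{smooth} to $\psi_-$ and $\psi_+$ proves
Theorem~\ref{LLT}. \qed

\section{Proof of the central limit theorem with speed}

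Take $u=v=0$, and $K\leq1$ as in Theorem~\ref{key}. We first check that
$\epsilon(t)=O(|t|^\delta)$, by the truncation used for independent variables
(compare \cite[Chapter 3]{IL}).

Put $Q(x)=\int_Bf_B^21_{|f_B|>x}$. Since $f_B\in L^2$, the bound
$Q(x)\leq Cx^{-\delta}$ holds for all $x>0$. Let $L=1/|t|$. By Fubini's theorem,
\[
  \int_Bf_B^41_{|f_B|\leq L}\leq\int_0^L2xQ(x)\dd x\leq CL^{2-\delta}.
\]
We also have $\bigl|\int_Bf_B^31_{|f_B|\leq L}\bigr|\leq CL^{1-\delta}$. For
$\delta=1$ this is an assumption, and for $\delta<1$ the left side is at most
$\int_0^LQ(x)\dd x$. Now use $|r(x)|\leq x^2$ for $|x|>1$, and
$r(x)=-ix^3/6+O(x^4)$ for $|x|\leq1$. We obtain
\[
  \Bigl|\int_Br(tf_B)\Bigr|
  \leq C\bigl(t^2L^{-\delta}+|t|^3L^{1-\delta}+t^4L^{2-\delta}\bigr)
  \leq C|t|^{2+\delta},
\]
whence $\epsilon(t)=O(|t|^\delta)$.

Esseen's inequality \cite[Section XVI.3]{Feller} says that, for an integrable
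centered random variable $Y$ and for $\varsigma,K>0$,
\[
  \sup_x\bigl|P(Y\leq x)-P(\boN(0,\varsigma^2)\leq x)\bigr|
  \leq\frac1\pi\int_{-K}^K\frac{|E(e^{itY})-e^{-\varsigma^2t^2/2}|}{|t|}\dd t
  +\frac{24}{\pi\sqrt{2\pi}\,K\varsigma}.
\]
We apply it with $Y=S_nf$ and $\varsigma=\sigma\sqrt n$, for $n\geq2$. The last
term is $O(n^{-1/2})$. The trivial bound $|\Phi_n(t)-\lambda^n|\leq Cn|t|$
shows that the range $|t|\leq n^{-2}$ contributes $O(1/n)$ to the integral. By
Theorem~\ref{key}, the rest of the integral is at most
\[
  C\int_0^\infty\frac{t^{\delta-1}}{1+nt^2}\dd t+C\frac{(\log n)^2}n
  =O(n^{-\delta/2}).
\]
This proves Theorem~\ref{BE}. \qed

\end{document}
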